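\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{$13$ powers of $2$ in Diophantine approximation with two primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parsell showed that linear forms in two primes and several powers of two
approximate every real number, with a number of powers that grows as the
permitted error shrinks. We prove that $13$ powers of $2$ suffice for every
error: the numbers $p_1+\theta p_2+2^{\nu_1}+\cdots+2^{\nu_{13}}$ are dense
in $\mathbb R$ for every negative irrational $\theta$.
\end{abstract}

\section{Introduction}\label{sec:introduction}

The real analogue of the Linnik--Goldbach problem is the inequality
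\begin{equation}\label{eq:problem}
 |\lambda_1p_1+\lambda_2p_2+\mu_12^{\nu_1}+\cdots+\mu_s2^{\nu_s}+\gamma|<\eta,
\end{equation}
to be solved in primes $p_1,p_2$ and positive integers $\nu_j$. Here the
coefficients are nonzero real numbers, $\lambda_1/\lambda_2$ is negative and
irrational, $\gamma\in\mathbb R$ and $\eta>0$. In the original problem,
Linnik~\cite{Linnik} wrote all large even integers as two primes plus
boundedly many powers of $2$. A shorter proof is due to
Gallagher~\cite{Gallagher}, and Li and Liu~\cite{LL} recently showed that six
powers are enough.

In 2003, Parsell~\cite{Parsell} proved that \eqref{eq:problem} has infinitely
many solutions when $\mu_1/\lambda_1$ and $\mu_2/\lambda_2$ are rational and
\begin{equation}\label{eq:old}
 s\ge c\log(1/\eta)+O(1)\qquad(\eta\to0).
\end{equation}
Languasco and Zaccagnini~\cite{LZ1,LZ2} lowered $c$, using the algorithm of
Pintz and Ruzsa~\cite{PR}; see Table~\ref{tab:history}. In these results the
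form changes with $\eta$, so they leave open whether a fixed number of powers
gives a dense set of values. For $\gamma=0$ and almost all ratios
$\lambda_1/\lambda_2$ no powers are needed~\cite{Harman}, but this says nothing
about a prescribed ratio such as $-\sqrt2$.

\begin{table}[htbp]
\centering
\small
\caption{Admissible values of $c$ in \eqref{eq:old}, rounded up.}
\begin{tabular}{llrr}
\toprule
Year & Work & Any ratio & Algebraic ratio\\
\midrule
2003 & Parsell~\cite{Parsell} & 21.3 & 21.3\\
2010 & Languasco--Zaccagnini~\cite{LZ1} & 11.0 & 5.5\\
2012 & Languasco--Zaccagnini~\cite{LZ2} & 8.2 & 5.5\\
2026 & Theorem~\ref{thm:general}(iii) & 4 & 4\\
2026 & Forms in Theorems~\ref{thm:main} and \ref{thm:general}(i),(ii) & 0 & 0\\
\bottomrule
\end{tabular}
\label{tab:history}
\end{table}

We remove the dependence on $\eta$.

\begin{theorem}\label{thm:main}
Let $\theta<0$ be irrational. For every $\gamma\in\mathbb R$, every $\eta>0$
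and every fixed choice of signs, the inequality
\[
 |p_1+\theta p_2\pm2^{\nu_1}\pm\cdots\pm2^{\nu_{13}}+\gamma|<\eta
\]
has solutions with $p_1,p_2$ arbitrarily large. In particular, the values of
the form are dense in $\mathbb R$.
\end{theorem}

Taking $\gamma=\eta=1/2$, we find that for every irrational $\alpha>0$ there
are infinitely many primes $p$ such that $\lfloor\alpha p\rfloor$ is the sum of
a prime and $13$ powers of $2$. For positive $\theta$ we have a direct analogue
of Linnik's theorem.

\begin{theorem}\label{thm:positive}
Let $\theta>0$ be an algebraic irrational number and let $\eta>0$. Every
sufficiently large real number lies within $\eta$ of a number
$p_1+\theta p_2+2^{\nu_1}+\cdots+2^{\nu_{13}}$.
\end{theorem}

For general coefficients we need only one of Parsell's two rationality
conditions.

\begin{theorem}\label{thm:general}
Suppose that $\mu_1/\lambda_1=H_1/H_2$ with coprime integers $H_1$ and
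$H_2>0$, and put $H=|H_1|H_2$. Then \eqref{eq:problem} has infinitely many
solutions in each of the following cases.
\begin{enumerate}
\item[(i)] There is a positive integer $d$ with $d\mu_j/\lambda_1\in\mathbb Z$
for $4\le j\le s$, and $s\ge13+5\log H+4\log d$.
\item[(ii)] Every finite block of digits occurs in the binary expansion of
$|\mu_s/\lambda_1|$, and $s\ge14+5\log H$.
\item[(iii)] $s\ge13+5\log H+4\log(1+|\lambda_1|/\eta)$.
\end{enumerate}
\end{theorem}

In cases (i) and (ii) the values of the form are dense, and the digit condition
in (ii) holds for almost all $\mu_s$. For the remaining forms we obtain only
(iii), and we do not prove density.

The main new step is to confine both primes to Bohr sets. Once the exponents
are chosen, only a proportion of order $\eta$ of the primes can occur in
\eqref{eq:problem}. The earlier proofs apply Cauchy's inequality to sums over
all primes and so lose a factor of order $1/\eta$. The Bohr set containing
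$p_1$ moves with the exponents, and we therefore divide the exponents into many
classes. A single class may be too thin to give any saving. In
Theorem~\ref{thm:main}, however, the Bohr set containing $p_2$ is the same for
all classes, so a saving in mean square over the classes is enough. We prove
such a saving uniformly in the partition, by extending an exponential moment
argument of Li and Liu~\cite[Section~5]{LL}.

To set up the proof, fix an irrational $\theta$. We let $X$ tend to infinity
through values for which there are coprime integers $a_0,q$ with
\begin{equation}\label{eq:X}
 |\theta-a_0/q|\le q^{-2},\qquad q=X^{1/2+o(1)}.
\end{equation}
For example, $X$ may run over the squares of the denominators of the
convergents of $\theta$. Put
\begin{equation}\label{eq:LW}
 L=\left\lfloor\log_2\frac X{\log X}\right\rfloor,\qquad
 w=\frac12\log L,\qquad W=\prod_{p\le w}p=L^{1/2+o(1)}.
\end{equation}
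Write $e(t)=\exp(2\pi it)$ and $\widehat g(\alpha)=\sum_ng(n)e(n\alpha)$, and
let $\|t\|$ be the distance from $t$ to $\mathbb Z$. Let $\Lambda_0(n)=\log n$
if $n$ is prime, and $\Lambda_0(n)=0$ otherwise. A \emph{range} is an interval
of length $\gg X$ whose elements are positive and $\asymp X$. By $n\sim N$ we
mean $N\le n<2N$. Implied constants may depend on all fixed parameters,
including $\eta$.

Section~\ref{sec:shifted} uses three of the powers to replace the primes by two
denser functions. Section~\ref{sec:singular} bounds the associated singular
series, and Section~\ref{sec:bohr} computes moments in Bohr sets.
Section~\ref{sec:arcs} shows that small sets of frequencies are negligible,
and Section~\ref{sec:large} obtains the saving outside such a set.
Theorems~\ref{thm:main} and \ref{thm:positive} are proved in
Section~\ref{sec:completion}, and Theorem~\ref{thm:general} in
Section~\ref{sec:general}.

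\section{Shifted prime functions}\label{sec:shifted}

Fix $k\ge1$ and nonzero real numbers $\omega_1,\ldots,\omega_{k+3}$, where
$\omega_1=H_1/H_2$ in lowest terms with $H_2>0$. Put $H=|H_1|H_2$, and fix a
small $\zeta>0$. We study the form
\[
 p_1+\theta p_2+\omega_12^{\nu_1}+\cdots+\omega_{k+3}2^{\nu_{k+3}}.
\]

Let $r\in\{2,W\}$ and $b\in\mathbb Z$. Let $A$ be a nonempty finite set of
integers such that $a=o(X)$ and $(b-a,r)=1$ for all $a\in A$. Define
\begin{equation}\label{eq:fA}
 f_A(n)=\frac{\varphi(r)}{r|A|}\sum_{a\in A}\Lambda_0(n-a)
 \qquad(n\equiv b\bmod r).
\end{equation}
Averaging over shifts goes back to Romanov~\cite{Romanov}, and the restriction
to a class modulo $W$ is the device of Green~\cite{Green}. For $h\ne0$ put
\[
 \mathfrak S_r(h)=\prod_{p\nmid r}\left(1-\frac1{(p-1)^2}\right)
 \prod_{\substack{p\mid h\\p\nmid r}}\frac{p-1}{p-2}.
\]
The second moment of $f_A$ will be controlled by
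\begin{equation}\label{eq:KA}
 K(A)=\frac{\varphi(r)\log X}{r|A|}
 +\frac4{|A|^2}\sum_{\substack{a,a'\in A\\a\ne a'}}\mathfrak S_r(a-a').
\end{equation}

For the first prime take $r=2$ and $b=1$. Choose
$V_1\subseteq\{1,\ldots,L\}$ with $|V_1|\ge L/H_2$ on which $2^{\nu-1}$ is
constant modulo $H_2$. Then $\omega_12^\nu$ is constant modulo $2$ on $V_1$, so
for some $\kappa_1\in[0,2)$ the set
\begin{equation}\label{eq:A1}
 A_1=\{\omega_12^\nu-\kappa_1:\nu\in V_1\}
\end{equation}
consists of even integers. Put $f_1=f_{A_1}$.

For the second prime take $r=W$, and put
\[
 u=\log\log L,\qquad J=\lfloor u^5\log L\rfloor.
\]
Choose sets of integers $V_2\subseteq(L/2,L]$ and $V_3\subseteq(J/2,J]$, with
$|V_2|\gg L$ and $|V_3|\gg J$, such that the fractional part of
$\omega_j2^\nu/\theta$ varies by at most $\zeta$ on $V_j$. Put
\[
 B_j=\{\lfloor\omega_j2^\nu/\theta\rfloor:\nu\in V_j\}\quad(j=2,3),
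 \qquad B=B_2+B_3.
\]
The gaps in $B_2$ are $\gg2^{L/2}$ and the elements of $B_3$ are $O(2^J)$, so
$|B|=|V_2||V_3|\gg LJ$. By averaging, there is a class $b\bmod W$ such that
\begin{equation}\label{eq:A2}
 A_2=\{a\in B:(b-a,W)=1\}\quad\text{satisfies}\quad
 |A_2|\ge\frac{\varphi(W)}W|B|\gg\frac{|B|}u.
\end{equation}
Put $f_2=f_{A_2}$. There is a number $\kappa_2\ll1$ such that every $a\in A_2$
satisfies
\begin{equation}\label{eq:A2approx}
 |\omega_22^{\nu_2}+\omega_32^{\nu_3}-\theta a-\kappa_2|\le2|\theta|\zeta
 \qquad\text{for some }\nu_2\in V_2,\ \nu_3\in V_3.
\end{equation}

\section{Singular-series averages}\label{sec:singular}

For odd $m$, let $\operatorname{ord}(m)$ be the order of $2$ modulo $m$. Put
\[
 C_0=\prod_{p>2}\left(1-\frac1{(p-1)^2}\right),\qquad
 R_0=\sum_{m\text{ odd and squarefree}}
 \frac1{\operatorname{ord}(m)\prod_{p\mid m}(p-2)}.
\]
We use the bound $C_0R_0<1.279$ of Platt and Trudgian~\cite[p.~55]{PT}.

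\begin{lemma}\label{lem:K1}
For large $X$ we have $K(A_1)\le5.463H$.
\end{lemma}

\begin{proof}
If $a,a'\in A_1$ come from exponents $\nu\ne\nu'$, then every odd prime factor
of $a-a'$ divides $H_1(2^{|\nu-\nu'|}-1)$. Hence
\[
 \mathfrak S_2(a-a')\le|H_1|C_0
 \sum_{\substack{m\text{ odd and squarefree}\\
 \operatorname{ord}(m)\mid\nu-\nu'}}\frac1{\prod_{p\mid m}(p-2)}.
\]
For fixed $\nu$ and $m$, at most $L/\operatorname{ord}(m)$ exponents
$\nu'\ne\nu$ occur. Since $|A_1|\ge L/H_2$,
\[
 K(A_1)\le\frac{H_2\log X}{2L}+4HC_0R_0
 \le H\left(\frac{\log2}2+5.116+o(1)\right),
\]
and $\frac12\log2<0.3466$.
\end{proof}

The set $A_2$ has no known arithmetic structure. The short range of $V_3$
makes up for this.

\begin{lemma}\label{lem:K2}
We have $K(A_2)\le4+o(1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:A2}, the first term in \eqref{eq:KA} is at most
$(\log X)/|B|\ll1/J$. Put $y=u^{10}\log L$, and call an integer $h\ne0$
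\emph{bad} if
\[
 \sum_{p\mid h,\ p>y}\frac1p>\frac1u.
\]
Since $\log y/\log w\to1$, Mertens' theorem gives
$\sum_{w<p\le y}1/p=o(1)$. Thus $\mathfrak S_W(h)\le1+o(1)$ unless $h$ is bad.
In all cases $\mathfrak S_W(h)\ll\log L$ for $0<|h|\le X$.

Fix an integer $h_0\ll X$, and suppose that $t=\lceil2u^2\rceil$ of the numbers
$h_0+a_3$, with $a_3\in B_3$, are bad. Together they have $O(tL)$ prime
factors, and the reciprocals of these primes sum to at most $u+O(1)$. The
difference of any two of the numbers is nonzero and $O(2^J)$. Their common
prime factors above $y$ therefore have reciprocal sum $O(J/y)=O(u^{-5})$.
Bonferroni's inequality gives
\[
 \frac tu-O(t^2u^{-5})\le u+O(1),
\]
which is false for large $X$.

Apply this with $h_0=a_2-a'$, where $a_2\in B_2$ and $a'\in B$. The number of
pairs $a,a'\in B$ with $a-a'$ bad is $\ll|B|^2u^2/J\ll|A_2|^2u^4/J$. These
pairs contribute $\ll u^4(\log L)/J\ll1/u$ to $K(A_2)$.
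\end{proof}

\section{Moments in Bohr sets}\label{sec:bohr}

Fix a small $\varepsilon>0$ and a smooth even function
$\psi:\mathbb R\to[0,1]$, supported in $[-1,1]$ and equal to $1$ on
$[-1+\varepsilon,1-\varepsilon]$. A \emph{Bohr weight} is a function
\begin{equation}\label{eq:bohr}
 \chi(n)=\psi\left(\frac{\|\vartheta n-x\|}\rho\right),\qquad
 \vartheta\in\left\{\frac\theta2,\frac1{\theta W}\right\},\quad
 \frac1L\le\rho\le\frac14,\quad x\in\mathbb R.
\end{equation}
Its mean is $\langle\chi\rangle=\rho\int\psi$, which lies between
$2(1-\varepsilon)\rho$ and $2\rho$. We have
$\chi(n)=\sum_{j\in\mathbb Z}c_je(j\vartheta n)$ with
$c_j\ll\rho(1+\rho|j|)^{-2}$, so
\begin{equation}\label{eq:coefficients}
 c_0=\langle\chi\rangle,\qquad\sum_j|c_j|\ll1,\qquad
 \sum_{|j|>L^8}|c_j|\ll L^{-7}.
\end{equation}

\subsection{An exponential sum}

Call $\alpha$ \emph{balanced} if $|\alpha-a'/q'|\le q'^{-2}$ for a reduced
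fraction with $q'=X^{1/2+o(1)}$.

\begin{lemma}\label{lem:balanced}
For $\vartheta$ as in \eqref{eq:bohr}, the numbers
$\alpha=j\vartheta+\ell/W$ with $0<|j|\le L^8$ and $\ell\in\mathbb Z$ are
balanced, uniformly in $j$ and $\ell$.
\end{lemma}

\begin{proof}
On replacing $\theta$ by $a_0/q$ we obtain a fraction within $X^{-1+o(1)}$ of
$\alpha$. Since $|a_0|\asymp q$ and $|j|W=X^{o(1)}$, its reduced denominator
$q^*$ is $X^{1/2+o(1)}$. Dirichlet's theorem gives a reduced fraction with
$q'\le2q^*$ and $|\alpha-a'/q'|\le1/(2q^*q')$. If the two fractions agree, then
$q'=q^*$. Otherwise $1/(2q^*q')\le X^{-1+o(1)}$, and again
$q'=X^{1/2+o(1)}$.
\end{proof}

If $|\alpha-a'/q'|\le q'^{-2}$ with $(a',q')=1$, and $I$ is a range, then
\cite[Theorem~3.1]{Vaughan} gives
\begin{equation}\label{eq:vinogradov}
 \sum_{n\in I}\Lambda_0(n)e(n\alpha)
 \ll\bigl(Xq'^{-1/2}+X^{4/5}+(Xq')^{1/2}\bigr)L^4.
\end{equation}
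For balanced $\alpha$ and $1\le Y\ll X$, \cite[Lemma~2.2]{Vaughan} gives
\begin{equation}\label{eq:minsum}
 \sum_{n\le Y}\min\left(\frac Xn,\frac1{\|n\alpha\|}\right)
 \ll(X^{1/2}+Y)X^{o(1)}.
\end{equation}

A function $\beta$ with $|\beta|\le1$ is \emph{well factorable} of level $D$
if, whenever $D=D_1D_2$ with $D_1,D_2\ge1$, it is the Dirichlet convolution of
functions bounded by $1$ and supported in $[1,D_1]$ and $[1,D_2]$. The next
lemma follows the method of Mikawa~\cite{Mikawa} and
Matom\"aki~\cite{Matomaki}. We include a proof because we need uniformity
in $h$.

\begin{lemma}\label{lem:BV}
Fix $0<\delta<1/100$. Let $\beta$ be well factorable of level
$D=X^{1/2-\delta}$, let $\alpha$ be balanced, and let $I$ be a range. If
$h=o(X)$ is a nonzero integer and $P$ is squarefree and coprime to $h$, then
\[
 \sum_{d\mid P}\beta(d)\sum_{\substack{n\in I\\d\mid n+h}}
 \Lambda_0(n)e(n\alpha)\ll X^{1-\delta/8+o(1)}.
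\]
\end{lemma}

\begin{proof}
Inserting the higher prime powers changes the sum by $O(X^{1/2+o(1)})$. By
Vaughan's identity, with both parameters equal to $X^{1/3}$, it is enough to
bound
\[
 \Sigma=\sum_{d\mid P}\beta(d)
 \sum_{\substack{\ell\sim N,\ m\sim M\\\ell m\in I,\ d\mid\ell m+h}}
 x_\ell y_me(\ell m\alpha),\qquad MN\asymp X,
\]
where $x_\ell,y_m\ll X^{o(1)}$. Either $N\le X^{1/3}$ and $y_m$ is $1$ or
$\log m$, or else $X^{1/3}\ll N\ll X^{1/2}$. Since $(P,h)=1$, the congruence
forces $(\ell m,d)=1$ and determines $m$ modulo $d$. In the first case we sum
over $m$ and apply \eqref{eq:minsum} with $n=\ell d$, obtaining
$\Sigma\ll X^{5/6+o(1)}$.

In the second case take $D_1=\min(NX^{-\delta},D)$ and $D_2=D/D_1$, so that
$D_1D_2^2\ll MX^{-\delta}$. Factor $\beta$, and apply Cauchy's inequality in
$(d_1,m)$ with weight $1/d_1$. This gives
\[
 |\Sigma|^2\ll X^{o(1)}M\sum_{d_1\le D_1}d_1
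 \sum_{\substack{d_2,d_3\le D_2\\d_1d_2\mid P,\ d_1d_3\mid P}}\
 \sum_{\ell,\ell'\sim N}\left|\sum_me((\ell-\ell')m\alpha)\right|.
\]
Here $m$ runs over an interval of length $O(M)$, subject to
$d_1d_2\mid\ell m+h$ and $d_1d_3\mid\ell'm+h$. If there is such an $m$, then
$\ell\equiv\ell'\bmod d_1$, and $m$ runs over one class modulo $d_1[d_2,d_3]$.
The terms $\ell=\ell'$ contribute
$\ll X^{o(1)}M^2ND_1\ll X^{2-\delta+o(1)}$.

For $\ell\ne\ell'$ put $j=[d_2,d_3]|\ell-\ell'|/d_1$. Then
$d_1^2j\ll X^{1-\delta}$, and the inner sum is
$\ll\min(X/(d_1^2j),\|d_1^2j\alpha\|^{-1})$. Each pair $(d_1,j)$ occurs
$\ll NX^{o(1)}$ times. These terms therefore contribute
$\ll X^{1+o(1)}\Omega$, where, for some $R,Y\ge1$ with $R^2Y\ll X^{1-\delta}$,
\[
 \Omega=R\sum_{d_1\sim R}\sum_{j\sim Y}
 \min\left(U,\frac1{\|d_1^2j\alpha\|}\right),\qquad U=\frac X{R^2Y}.
\]
It remains to prove that $\Omega\ll X^{1-\delta/4+o(1)}$. If
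$R\le X^{\delta/2}$, this follows from \eqref{eq:minsum} with $n=d_1^2j$.

Suppose that $R>X^{\delta/2}$. Up to a constant factor, $\min(U,\|x\|^{-1})$ is
bounded by the sum of the Fej\'er kernels of orders $1,2,4,\ldots$ not
exceeding $U$. Hence
\[
 \Omega\ll X^{o(1)}(R^2Y+R\Omega'),\qquad
 \Omega'=\sum_{n\le2X/R^2}\left|\sum_{d_1\sim R}e(nd_1^2\alpha)\right|.
\]
Cauchy's inequality, Weyl differencing and \eqref{eq:minsum} give
\[
 \Omega'^2\ll\frac X{R^2}\left(\frac XR+\sum_{n\le2X/R^2}\sum_{t\le R}
 \min\left(R,\frac1{\|2nt\alpha\|}\right)\right)
 \ll\frac{X^{1+o(1)}}{R^2}\left(\frac XR+X^{1/2}\right).
\]
Thus $\Omega\ll X^{o(1)}(X^{1-\delta}+XR^{-1/2}+X^{3/4})$, as required.
\end{proof}

\subsection{Prime pairs and second moments}

\begin{lemma}\label{lem:pairs}
Let $\chi$ be a Bohr weight, $I$ a range, $r\in\{2,W\}$ and $(c,r)=1$. Put
$Y=\langle\chi\rangle|I|/\varphi(r)$. Then
\begin{equation}\label{eq:oneprime}
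 \sum_{\substack{n\in I\\n\equiv c\bmod r}}\Lambda_0(n)\chi(n)=(1+o(1))Y.
\end{equation}
If $h=o(X)$ is a nonzero integer and $(c+h,r)=1$, then
\begin{equation}\label{eq:twoprimes}
 \sum_{\substack{n\in I\\n\equiv c\bmod r}}\Lambda_0(n)\Lambda_0(n+h)\chi(n)
 \le(4+o(1))\frac r{\varphi(r)}\mathfrak S_r(h)Y.
\end{equation}
Both estimates are uniform in $\chi$, $c$ and $h$.
\end{lemma}

\begin{proof}
Expand $\chi$ in its Fourier series. For $j=0$ use the Siegel--Walfisz theorem.
For $0<|j|\le L^8$ detect the congruence by additive characters, and use
Lemma~\ref{lem:balanced} and \eqref{eq:vinogradov}. The remaining terms
contribute $O(XL^{-7})$. Since $Y\gg XL^{-2}$, this proves
\eqref{eq:oneprime}.

Fix $\delta$ and $D$ as in Lemma~\ref{lem:BV}. Let $P$ be the product of the
primes $p<D^{1/2}$ with $p\nmid hr$. For $d\mid P$ put
\[
 \mathcal R(d)=\sum_{\substack{n\in I,\ d\mid n+h\\n\equiv c\bmod r}}
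 \Lambda_0(n)\chi(n)-\frac Y{\varphi(d)}.
\]
We use Iwaniec's linear sieve~\cite{Iwaniec}, in the form given in
\cite[Lemma~2.2]{Wu}. With $\gamma_0$ denoting Euler's constant, it gives
\[
 \sum_{\substack{n\in I,\ (n+h,P)=1\\n\equiv c\bmod r}}\Lambda_0(n)\chi(n)
 \le(e^{\gamma_0}+\delta)Y\prod_{p\mid P}\frac{p-2}{p-1}
 +\sum_\beta\sum_{d\mid P}\beta(d)\mathcal R(d),
\]
where $\beta$ runs over $O_\delta(1)$ well factorable functions of level $D$.
Expand $\chi$ in $\mathcal R(d)$ as before. Apply the Bombieri--Vinogradov
theorem for $j=0$, Lemmas~\ref{lem:balanced} and \ref{lem:BV} for
$0<|j|\le L^8$, and the trivial bound $O(XL/d)$ for larger $|j|$. The remainder
sum is then $O(XL^{-5})$. By Mertens' theorem,
\[
 \prod_{p\mid P}\frac{p-2}{p-1}
 \le(1+o(1))\frac{2e^{-\gamma_0}}{\log D}\frac r{\varphi(r)}\mathfrak S_r(h).
\]
If $n+h$ is prime, then $(n+h,P)=1$ and $\Lambda_0(n+h)=(1+o(1))\log X$. We
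obtain \eqref{eq:twoprimes} with $4+O(\delta)$ in place of $4$, and $\delta$ is
arbitrary.
\end{proof}

\begin{proposition}\label{prop:moments}
Let $f_A$ be as in \eqref{eq:fA}, with $K(A)\ll1$. Let $\chi$ be a Bohr weight
and $I$ a range, and put $\mathcal M=\langle\chi\rangle|I|/r$. With all sums
taken over $n\in I$, $n\equiv b\bmod r$,
\begin{gather*}
 \sum\chi(n)=(1+o(1))\mathcal M,\qquad
 \sum f_A(n)\chi(n)=(1+o(1))\mathcal M,\\
 \sum(f_A(n)-1)^2\chi(n)\le(K(A)-1+o(1))\mathcal M.
\end{gather*}
\end{proposition}

\begin{proof}
The first formula follows from \eqref{eq:coefficients} and
Lemma~\ref{lem:balanced}, since a geometric sum with a balanced frequency is
$\ll X^{1/2+o(1)}$. A translate of a Bohr weight is a Bohr weight with the same
mean, so the second formula follows from \eqref{eq:oneprime}. Now expand
$f_A^2$, using \eqref{eq:oneprime} for the terms $a=a'$ and
\eqref{eq:twoprimes} for the others. This gives
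$\sum f_A^2\chi\le(K(A)+o(1))\mathcal M$, and the last assertion follows.
\end{proof}

\section{Major and minor arc estimates}\label{sec:arcs}

From now on $b$ is the class in \eqref{eq:A2}. For ranges $I_1,I_2$, put
\begin{equation}\label{eq:S}
 S_1(\xi)=\sum_{\substack{n\in I_1\\n\text{ odd}}}(f_1(n)-1)e(n\xi),\qquad
 S_2(\xi)=\sum_{\substack{m\in I_2\\m\equiv b\bmod W}}(f_2(m)-1)e(m\xi).
\end{equation}
Both sums are $O(X)$. The functions $|S_1|$ and $|S_2|$ are even, with periods
$1/2$ and $1/W$ respectively. Since $f_1,f_2\ll L$, Parseval's identity gives,
uniformly in $x$,
\begin{equation}\label{eq:parseval}
 \int_x^{x+1}\bigl(|S_1(\xi)|^2+|S_2(\theta\xi)|^2\bigr)\,\mathrm d\xi\ll XL^2.
\end{equation}

\begin{lemma}\label{lem:inverse}
Let $X^{5/6}\le Z\ll X$ and $Q=(X/Z)^2L^{11}$. If $|S_i(\xi)|\ge Z$, then
$\|q'\xi\|\le Q/X$ for some positive integer $q'\le Q$.
\end{lemma}

\begin{proof}
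Let $r$ be the modulus belonging to $S_i$. If the terms $-1$ contribute at least
$Z/2$ in absolute value, then $\|r\xi\|\le1/Z\le Q/X$, and we take $q'=r$.
Otherwise, on detecting the congruence by additive characters, we find a range
$I$ and a number $\alpha=\xi+\ell/r$ with $\ell\in\mathbb Z$ such that
\[
 \left|\sum_{n\in I}\Lambda_0(n)e(n\alpha)\right|\ge\frac Z2.
\]
Dirichlet's theorem gives a reduced fraction $a^*/q^*$ with $q^*\le XL/Q$ and
$|q^*\alpha-a^*|\le Q/(XL)$. If $q^*>Q/L$, then \eqref{eq:vinogradov} bounds the
sum by $o(Z)$. Thus $q^*\le Q/L$, and we take $q'=rq^*$.
\end{proof}

In the next proof the major arc is treated as in \cite{LZ1}. The count on the
minor arcs is of the kind used by Br\"udern, Cook and Perelli~\cite{BCP}; see
also \cite[Section~7.2]{GLZ}.

\begin{proposition}\label{prop:small}
Put $\delta=10^{-3}$. If $\mathcal E\subseteq[-L^9,L^9]$ has measure
$\ll X^{-2/3-\delta}$, then
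\[
 \int_{\mathcal E}|S_1(\xi)S_2(\theta\xi)|\,\mathrm d\xi\ll\frac XL.
\]
\end{proposition}

\begin{proof}
First consider $|\xi|\le X^{-5/8}$, and put $y=\frac12X^{5/8}$. Saffari and
Vaughan~\cite[Section~6]{SV} give, for any range $I$,
\[
 \int_I\left|\sum_{x<n\le x+y}\Lambda_0(n)-y\right|^2\mathrm dx\ll Xy^2L^{-4}.
\]
Since $f_1$ is an average of even translates of $\frac12\Lambda_0$, Gallagher's
lemma~\cite[Lemma~1]{Gallagher70} yields
\[
 \int_{|\xi|\le X^{-5/8}}|S_1(\xi)|^2\,\mathrm d\xi
 \ll\frac1{y^2}\int_{\mathbb R}
 \Biggl|\sum_{\substack{x<n\le x+y\\n\in I_1,\ n\text{ odd}}}(f_1(n)-1)\Biggr|^2
 \mathrm dx\ll XL^{-4}+yL^2.
\]
The last term accounts for the ends of $I_1$. By \eqref{eq:parseval} and
Cauchy's inequality, this arc contributes $O(X/L)$.

Next, the part of $\mathcal E$ on which one of the two factors is at most
$X^{5/6+\delta/4}$ contributes
\[
 \ll X^{5/6+\delta/4}\bigl(X^{-2/3-\delta}\cdot XL^{11}\bigr)^{1/2}
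 =X^{1-\delta/4+o(1)}.
\]

It remains to treat those $\xi$ with $X^{-5/8}<|\xi|\le L^9$ for which
$|S_1(\xi)|\sim Z_1$ and $|S_2(\theta\xi)|\sim Z_2$, where
$X^{5/6+\delta/4}\le Z_i\ll X$. Put
$Q_i=(X/Z_i)^2L^{11}\le X^{1/3-\delta/2+o(1)}$. Lemma~\ref{lem:inverse} gives
integers with
\[
 1\le q_i\le Q_i,\qquad|q_1\xi-a_1|\le\frac{Q_1}X,\qquad
 |q_2\theta\xi-a_2|\le\frac{Q_2}X.
\]
Since $|\xi|>X^{-5/8}$, we have $a_1a_2\ne0$. After a further dyadic division,
suppose that $q_i\sim R_i$, and put $\Delta_i=Q_i/(R_iX)\ge1/X$. The integer
$n=a_1q_2$ satisfies
\[
 n\theta-a_2q_1=q_2\theta(a_1-q_1\xi)+q_1(q_2\theta\xi-a_2).
\]
Hence $0<|n|\le Y$ and $|n\theta-a_2q_1|\le\Delta$, where
\[
 Y\asymp L^9R_1R_2,\qquad\Delta\asymp R_1R_2\max(\Delta_1,\Delta_2)=o(1).
\]
By \eqref{eq:X}, the number of such $n$ is $\ll(1+Y/q)(1+q\Delta)$, and there
are none unless $Y\ge q/2$ or $\Delta\ge1/(2q)$. Since $\Delta\gg Y/(L^9X)$,
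either alternative gives $q\Delta\ge X^{-o(1)}$. Thus there are at most
$X^{o(1)}(q+Y)\Delta$ values of $n$.

Each $n$ determines the nonzero integer $a_2q_1$, so it arises from $X^{o(1)}$
quadruples $(a_1,q_1,a_2,q_2)$. Each quadruple confines $\xi$ to an interval of
length $\ll\min(\Delta_1,\Delta_2)$. With $Q=Q_1Q_2$, the set in question
therefore has measure at most
\[
 X^{o(1)}(q+Y)R_1R_2\Delta_1\Delta_2\le X^{-2+o(1)}(X^{1/2}+Q)Q.
\]
Finally $Z_1Z_2=X^{2+o(1)}Q^{-1/2}$ and $Q\le X^{2/3-\delta+o(1)}$, so this set
contributes at most
\[
 X^{o(1)}(X^{1/2}+Q)Q^{1/2}\le X^{1-3\delta/2+o(1)}.
\]
There are $O(L^4)$ choices of $Z_1,Z_2,R_1,R_2$.
\end{proof}

\section{Large deviations of the partitioned dyadic sum}\label{sec:large}

\subsection{An exponential inequality}

The half-period shift and the concavity argument below are those of Li and
Liu~\cite[Lemma~5.1 and Section~5.2]{LL}. We allow the coefficient to vary with
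the exponent.

\begin{lemma}\label{lem:exponential}
If $z_1,\ldots,z_L\in\mathbb C$ and $\sum_\nu|z_\nu|^2\le L(\log4)^2$, then
\[
 \int_0^1\exp\left(\sum_{\nu=1}^L\Re\bigl(\overline{z_\nu}e(2^\nu t)\bigr)\right)
 \mathrm dt\le\left(\frac{17}8\right)^L.
\]
\end{lemma}

\begin{proof}
The shift $t\mapsto t+2^{-\nu-1}$ changes the sign of the $\nu$th term and fixes
all later terms. Average the integrand with its shift for $\nu=1$. The first
exponential becomes a hyperbolic cosine, which is at most $\cosh|z_1|$.
Repeating this for $\nu=2,\ldots,L$ bounds the integral by
$\prod_\nu\cosh|z_\nu|$. The function $\log\cosh\sqrt x$ is increasing and
concave, since $(\tanh v)/v$ is positive and decreasing for $v>0$. The product
is therefore at most $(\cosh\log4)^L=(17/8)^L$.
\end{proof}

\subsection{The exceptional set}

For a partition $\mathcal V$ of $\{1,\ldots,L\}$ into nonempty classes, put
\[
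 G_V(t)=\frac1{|V|}\sum_{\nu\in V}e(2^\nu t),\qquad
 \sigma(t)=\left(\sum_{V\in\mathcal V}\frac{|V|}L|G_V(t)|^2\right)^{1/2}.
\]

\begin{proposition}\label{prop:large}
If $\mathcal V$ has $o(L)$ classes, then the set of $t\in[0,1]$ with
$\sigma(t)\ge0.878$ has measure $\ll X^{-2/3-1/1000}$.
\end{proposition}

\begin{proof}
For such $t$, the numbers $(\log4)G_V(t)/\sigma(t)$ have modulus less than $2$.
Round their real and imaginary parts towards zero to multiples of $10^{-5}$,
and call the results $z_V$. Then
\begin{gather*}
 \sum_V|V||z_V|^2\le L(\log4)^2,\\
 \sum_V|V|\Re\bigl(\overline{z_V}G_V(t)\bigr)
 \ge(0.878\log4-2\cdot10^{-5})L>1.217L.
\end{gather*}
There are $e^{o(L)}$ possible families $(z_V)$. Apply
Lemma~\ref{lem:exponential} and Markov's inequality to each of them. Since
$\log(17/8)<0.7538$, the total measure is $\ll e^{-0.463L}$. Finally,
$0.463/\log2>0.6679>2/3+1/1000$.
\end{proof}

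\section{Completion of the thirteen powers proof}\label{sec:completion}

Fix a positive integer $d$, and suppose that
\begin{equation}\label{eq:criterion}
 \Theta:=3(5.463H-1)\,d\cdot0.771^k<1.
\end{equation}

\begin{proposition}\label{prop:main}
Fix $0<\eta\le1/2$. Let $T=T(X)$ be such that $T-\theta x$ is positive and
$\asymp X$ for $X\le x\le2X$. For every large $X$ satisfying \eqref{eq:X} there
is a number $\tau\in[0,2k)$ with the following property. Whenever
$t\in\frac2d\mathbb Z$ and $|t|\le X^{1/2}$, the inequality
\begin{equation}\label{eq:goal}
 \left|p_1+\theta p_2+\sum_{j=1}^{k+3}\omega_j2^{\nu_j}-T-\tau-t\right|<2\eta
\end{equation}
has a solution with $p_1,p_2\asymp X$ and $1\le\nu_j\le L$. If
$d\omega_j\in\mathbb Z$ for $4\le j\le k+3$, then $\tau\in\frac2d\mathbb Z$.
\end{proposition}

\begin{proof}
Choose the constants of Sections~\ref{sec:shifted} and \ref{sec:bohr} so that
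\begin{equation}\label{eq:choice}
 \zeta\le10^{-6},\qquad(k+2|\theta|)\zeta<\eta,\qquad
 \Theta\frac{1+\varepsilon}{1-\varepsilon}<(1-\varepsilon)^2.
\end{equation}
Put
\[
 I_2=(X,2X],\qquad Z=\frac{\eta X}W,\qquad
 \vartheta=\frac1{\theta W},\qquad\rho=\frac\eta{|\theta|W}.
\]

\emph{The second prime.} For each of the $d$ numbers
$t_0\in\frac2d\mathbb Z\cap[0,2)$, put $T_0=T+t_0-\kappa_1-\kappa_2$. Define
$g(n)=0$ for even $n$, and
\[
 g(n)=\sum_{\substack{m\in I_2\\m\equiv b\bmod W}}f_2(m)\,
 \psi\left(\frac{n+\theta m-T_0}\eta\right)\qquad(n\text{ odd}).
\]
Define $g_0$ in the same way with $1$ in place of $f_2(m)$, and put
$g_1=g-g_0$. As $|\theta|W>2\eta$, at most one $m$ contributes for each $n$.
Moreover,
\[
 \sum_{n\text{ odd}}\psi\left(\frac{n+\theta m-T_0}\eta\right)
 =\psi\left(\frac{\|\theta m/2-(T_0-1)/2\|}{\eta/2}\right)
\]
is a Bohr weight in $m$, with mean between $(1-\varepsilon)\eta$ and $\eta$.
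Since $\psi^2\le\psi$, Proposition~\ref{prop:moments} and Lemma~\ref{lem:K2}
give
\begin{equation}\label{eq:gmoments}
 \sum_ng(n)\ge(1-\varepsilon+o(1))Z,\qquad\sum_ng_1(n)^2\le(3+o(1))Z.
\end{equation}

\emph{The choice of exponents.} For $4\le j\le k+3$ put
$y_j(\nu)=2\lfloor\omega_j2^{\nu-1}\rfloor$, and call
$\omega_j2^\nu-y_j(\nu)\in[0,2)$ the remainder. Choose a partition
$\mathcal V_j$ of $\{1,\ldots,L\}$ such that, on each class, the remainder varies
by at most $\zeta$ and the fractional part of $\vartheta y_j(\nu)$ varies by at
most $\varepsilon\rho/k$. This requires only $O(W)=o(L)$ classes. Put
\[
 G_{j,V}(\alpha)=\frac1{|V|}\sum_{\nu\in V}e(y_j(\nu)\alpha)
 \qquad(V\in\mathcal V_j).
\]
For $0\le\alpha\le1$ we have
$|G_{j,V}(\alpha)|\le|G_V(\omega_j\alpha)|+2\pi\zeta$. Also
$(0.878+2\pi\zeta)^2<0.771$. By Proposition~\ref{prop:large} and Minkowski's
inequality, there is a set $\mathcal E\subseteq[0,1]$ of measure
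$\ll X^{-2/3-1/1000}$ such that
\[
 \sum_{V\in\mathcal V_j}\frac{|V|}L|G_{j,V}(\alpha)|^2\le0.771
 \qquad(\alpha\in[0,1]\setminus\mathcal E,\ 4\le j\le k+3).
\]
Select classes $V_j\in\mathcal V_j$ independently, with probabilities $|V_j|/L$,
and put $G=\prod_{j\ge4}G_{j,V_j}$. Outside $\mathcal E$ the expectation of
$|G|^2$ is at most $0.771^k$. The $d$ functions $g_1$ do not depend on this
selection. Hence, by \eqref{eq:gmoments} and Parseval's identity, some selection
satisfies
\begin{equation}\label{eq:selection}
 \sum_{t_0}\int_{[0,1]\setminus\mathcal E}|\widehat{g_1}(\alpha)G(\alpha)|^2
 \,\mathrm d\alpha\le(3+o(1))\,d\cdot0.771^kZ.
\end{equation}

Fix this selection. Write $\mathbb E$ for the average over $\nu_j\in V_j$,
$4\le j\le k+3$, and put $y=\sum_{j\ge4}y_j(\nu_j)$. Thus $y$ is even,
$y=o(X)$ and $G(\alpha)=\mathbb E\,e(y\alpha)$. For one fixed tuple of
exponents, let $y_0$ be the value of $y$ and $\tau$ the sum of the remainders.
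If $d\omega_j\in\mathbb Z$ for all $j\ge4$, then $\tau\in\frac2d\mathbb Z$. Every
tuple satisfies
\begin{equation}\label{eq:tuple}
 \left|\sum_{j\ge4}\omega_j2^{\nu_j}-y-\tau\right|\le k\zeta,\qquad
 \|\vartheta(y-y_0)\|\le\varepsilon\rho.
\end{equation}
Given $t$, write $t=t_0+t_1$ with $t_1\in2\mathbb Z$. With the function $g$
belonging to this $t_0$, put
\[
 \mathcal N=\mathbb E\sum_{n\text{ odd}}g(n)f_1(n-y+t_1).
\]
A positive term gives primes $p_1,p_2\asymp X$ and elements $a_i\in A_i$ with
\[
 |p_1+\theta p_2+(a_1+\kappa_1)+(\theta a_2+\kappa_2)+y-T-t|\le\eta.
\]
By \eqref{eq:A1}, \eqref{eq:A2approx}, \eqref{eq:choice} and \eqref{eq:tuple},
this yields a solution of \eqref{eq:goal}. It is therefore enough to show that
$\mathcal N>0$.

\emph{The first prime.} Put $I_0=T_0-\theta I_2$ and
$x_0=\vartheta(T_0-\theta b)$. The functions $g,g_0,g_1$ are supported on odd
integers $n$ that lie within $\eta$ of $I_0$ and satisfy
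$\|\vartheta n-x_0\|\le\rho$. Choose a range $I_1$ of length
$(1+o(1))|\theta|X$ containing $n-y+t_1$ for all such $n$ and all $y$. Put
\[
 \chi(n)=\psi\left(\frac{\|\vartheta(n+y_0-t_1)-x_0\|}{\rho'}\right),\qquad
 \rho'=\frac{1+\varepsilon}{1-\varepsilon}\rho.
\]
By \eqref{eq:tuple}, $\chi(n-y+t_1)=1$ for all these $n$ and $y$. Define
$F(n)=(f_1(n)-1)\chi(n)$ for odd $n\in I_1$, and $F(n)=0$ otherwise. Since
$\rho|\theta|X=Z$, Proposition~\ref{prop:moments} and Lemma~\ref{lem:K1} give
\begin{equation}\label{eq:Fmoment}
 \sum_nF(n)^2\le(5.463H-1+o(1))\frac{1+\varepsilon}{1-\varepsilon}Z.
\end{equation}
We now have
\[
 \mathcal N=\sum_ng(n)
 +\mathbb E\sum_{n\text{ odd}}g_0(n)\bigl(f_1(n-y+t_1)-1\bigr)
 +\mathbb E\sum_ng_1(n)F(n-y+t_1).
\]
On odd integers, apart from $O(1)$ of them near the ends of $I_0$, the function
$g_0$ is the restriction to $I_0$ of the Bohr weight
$\psi(\|\vartheta n-x_0\|/\rho)$. The first two formulas of
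Proposition~\ref{prop:moments} therefore show that the middle term is $o(Z)$.
Consequently,
\begin{equation}\label{eq:Nlower}
 \mathcal N\ge(1-\varepsilon+o(1))Z
 -\int_0^1|\widehat{g_1}(\alpha)G(\alpha)\widehat F(\alpha)|\,\mathrm d\alpha.
\end{equation}
By \eqref{eq:selection}, \eqref{eq:Fmoment} and Cauchy's inequality,
\begin{equation}\label{eq:good}
 \int_{[0,1]\setminus\mathcal E}|\widehat{g_1}G\widehat F|\,\mathrm d\alpha
 \le\left(\Theta\frac{1+\varepsilon}{1-\varepsilon}+o(1)\right)^{1/2}Z.
\end{equation}

\emph{The exceptional set.} Let $S_1,S_2$ be as in \eqref{eq:S}, and let $c_j$
be the Fourier coefficients of $\chi$. For $0\le\alpha\le1$, the expansion of
$\chi$ and Poisson summation over odd $n$ give
\[
 |\widehat F(\alpha)|\le\sum_{j\in\mathbb Z}|c_j||S_1(\alpha+j\vartheta)|,\qquad
 |\widehat{g_1}(\alpha)|\ll\sum_{\ell\in\mathbb Z}
 \frac{|S_2(\theta(\alpha+\ell/2))|}{1+\ell^2}.
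\]
Put $\xi=\alpha+j\vartheta+\ell/2$. Since $\theta\vartheta=1/W$, the periods of
$|S_1|$ and $|S_2|$ show that
\[
 |S_1(\alpha+j\vartheta)S_2(\theta(\alpha+\ell/2))|=|S_1(\xi)S_2(\theta\xi)|.
\]
For $|j|,|\ell|\le L^8$, apply Proposition~\ref{prop:small} to the set
$\mathcal E+j\vartheta+\ell/2$. For the other pairs use
\eqref{eq:coefficients} and \eqref{eq:parseval}. Since $|G|\le1$,
\begin{equation}\label{eq:bad}
 \int_{\mathcal E}|\widehat{g_1}G\widehat F|\,\mathrm d\alpha\ll\frac XL=o(Z),
\end{equation}
by \eqref{eq:LW}. Now \eqref{eq:Nlower}--\eqref{eq:bad} and \eqref{eq:choice}
give $\mathcal N\gg Z$.
\end{proof}

For $H=d=1$ and $k=10$, condition \eqref{eq:criterion} holds because
\begin{equation}\label{eq:numerical}
 3\cdot4.463\cdot0.771^{10}<13.389\cdot0.0743<1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\omega_j=\pm1$ with the given signs, $k=10$, $d=1$ and $T=-\gamma$. Let
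$X=q^2$, where $q$ runs over the denominators of the convergents of $\theta$.
Since $\theta<0$, Proposition~\ref{prop:main} applies. We have
$\tau\in2\mathbb Z$, so we may take $t=-\tau$. The tolerance in the proposition
is arbitrarily small, and $p_1,p_2\asymp X\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
By Roth's theorem, the denominators of consecutive convergents of $\theta$
satisfy $q_{n+1}=q_n^{1+o(1)}$. Thus \eqref{eq:X} holds as $X\to\infty$ through
all real values. Given a large $T$, put $X=T/(3\theta)$ and apply
Proposition~\ref{prop:main} with $\omega_j=1$, $k=10$, $d=1$ and $t=-\tau$.
\end{proof}

\section{General coefficients}\label{sec:general}

We have $5.463H-1\le4.463H^{5/4}$ for $H\ge1$, and $0.771<e^{-1/4}$. By
\eqref{eq:numerical}, condition \eqref{eq:criterion} therefore holds whenever
\begin{equation}\label{eq:kbound}
 k\ge10+5\log H+4\log d.
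\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put
\[
 \theta=\frac{\lambda_2}{\lambda_1},\qquad\omega_j=\frac{\mu_j}{\lambda_1},\qquad
 T=-\frac\gamma{\lambda_1},\qquad\eta'=\frac\eta{|\lambda_1|},
\]
and take $X$ as in the proof of Theorem~\ref{thm:main}. In each case below the
hypothesis on $s$ implies \eqref{eq:kbound}, and we apply
Proposition~\ref{prop:main} with a sufficiently small fixed tolerance.

In case (i), take $k=s-3$ and $t=-\tau$.

In case (ii), take $k=s-4$ and $d=1$. The numbers $\omega_s2^\nu$ are dense
modulo $2$, so finitely many of them already come within $\eta'/2$ of every
point of $\mathbb R/2\mathbb Z$. Once $\tau$ is known, choose one of these
exponents $\nu_s$ and an even integer $t=O(1)$ such that
$|\omega_s2^{\nu_s}+\tau+t|\le\eta'/2$.

In case (iii), take $k=s-3$ and $d=\lfloor1/\eta'\rfloor+1$. Choose
$t\in\frac2d\mathbb Z$ with $|\tau+t|\le1/d<\eta'$.

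In all three cases \eqref{eq:goal} gives
\[
 \left|p_1+\theta p_2+\sum_{j=1}^s\omega_j2^{\nu_j}-T\right|<\eta'
\]
with $p_1,p_2\asymp X$. Multiplying by $|\lambda_1|$ and letting $X\to\infty$,
we obtain infinitely many solutions of \eqref{eq:problem}.
\end{proof}

\end{document}
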